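# A short proof of the Barvinok–Hartigan formula for the number of graphs with a given degree sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barvinok and Hartigan found an asymptotic formula for the number of graphs on $n$ labeled vertices with a prescribed tame degree sequence. We give a short, self-contained proof, with relative error $O(n^{-1/2})$. The number of graphs is a Fourier integral, and we take the sines of the angles as new variables. In these variables the modulus of the integrand lies everywhere below the same Gaussian that approximates it at the origin. This inequality replaces the tail and exponential moment estimates of earlier proofs. The rest needs only Taylor's formula, Gaussian integration by parts and the Poincaré inequality.

## 1. Introduction and main result

**(1.1) Graphs with prescribed degrees.** Let $n\ge 3$, and let $D=(d_1,\dots,d_n)$ be a sequence of positive integers with even sum. We write $G(D)$ for the set of simple graphs on $\{1,\dots,n\}$ in which each vertex $j$ has degree $d_j$. Barvinok and Hartigan [BH13] determined $|G(D)|$ asymptotically for a large class of dense, possibly very irregular, sequences. Our purpose is to prove their theorem in a simpler way. We begin with the quantities that enter the formula.

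**(1.2) Maximum entropy and tameness.** The letters $\alpha,\beta$ always stand for two-element subsets of $\{1,\dots,n\}$. Let $\mathcal P(D)$ be the polytope of arrays $\xi=(\xi_\alpha)$ with
$$0\le \xi_\alpha\le 1\quad\text{for all }\alpha,\qquad \sum_{\alpha\ni j}\xi_\alpha=d_j\quad\text{for all }j.$$
If $\mathcal P(D)$ is non-empty, the strictly concave function
$$H(\xi)=-\sum_\alpha\bigl(\xi_\alpha\ln \xi_\alpha+(1-\xi_\alpha)\ln(1-\xi_\alpha)\bigr)$$
has a unique maximizer $z=(\zeta_\alpha)$ on it, called the *maximum entropy matrix*. The sequence $D$ is *$\delta$-tame* if $\mathcal P(D)\neq\emptyset$ and $\delta\le\zeta_\alpha\le 1-\delta$ for all $\alpha$.

**(1.3) The Gaussian measure and the correction terms.** Put
$$v_\alpha=\zeta_\alpha(1-\zeta_\alpha),\qquad a_\alpha=\tfrac16 v_\alpha(2\zeta_\alpha-1),\qquad b_\alpha=\tfrac1{24}v_\alpha(6\zeta_\alpha^2-6\zeta_\alpha+1).$$
For $x\in\mathbb R^n$ and $\alpha=\{j,k\}$ we abbreviate $x_\alpha=x_j+x_k$. Define
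$$q(x)=\frac12\sum_\alpha v_\alpha x_\alpha^2,\qquad f(x)=\sum_\alpha a_\alpha x_\alpha^3,\qquad h(x)=\sum_\alpha b_\alpha x_\alpha^4 .$$
Then $q(x)=\frac12\langle Qx,x\rangle$, where $Q$ is the symmetric matrix with entries
$$Q_{jk}=v_{\{j,k\}}\quad (j\ne k),\qquad Q_{jj}=\sum_{\alpha\ni j}v_\alpha=d_j-\sum_{\alpha\ni j}\zeta_\alpha^2 .$$
For tame $D$ the matrix $Q$ is positive definite: all $v_\alpha$ are positive, and for $n\ge3$ the sums $x_\alpha$ vanish simultaneously only at $x=0$. Let
$$\Xi=\int_{\mathbb R^n}e^{-q(x)}\,dx=\frac{(2\pi)^{n/2}}{\sqrt{\det Q}}.$$
We write $\mathbf E$ and $\mathbf P$ for expectation and probability under the density $\Xi^{-1}e^{-q}$, and set
$$\mu=\mathbf E f^2,\qquad \nu=\mathbf E h .$$

The following is Theorem 1.4 of [BH13], with an explicit rate.

**(1.4) Theorem.** *Fix $0<\delta\le 1/2$. There are constants $C$ and $n_0$, depending only on $\delta$, such that every $\delta$-tame sequence $D$ with even sum and length $n\ge n_0$ satisfies*
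$$|G(D)|=(1+\eta)\,\frac{2e^{H(z)}}{(2\pi)^{n/2}\sqrt{\det Q}}\,\exp\Bigl\{-\frac\mu2+\nu\Bigr\},\qquad |\eta|\le \frac{C}{\sqrt n}. \tag{1.4.1}$$
*Moreover, $\mu,|\nu|\le C$. In particular, there is a constant $\gamma(\delta)>0$ such that for each $0<\epsilon\le1/2$ the relative error of the formula is at most $\epsilon$ whenever $n\ge(1/\epsilon)^{\gamma(\delta)}$.*

**(1.5) The idea of the proof.** Up to an explicit factor, $|G(D)|$ is the integral of a characteristic function $F(t)$ over a torus, and $F\approx e^{-q+if+h}$ near the origin. The main obstacle is that $|F|$ is not dominated by $e^{-q}$, because the quartic $h$ may be large and positive. Earlier proofs therefore pass to a box that shrinks with $n$, control exponential moments inside it, and show by a separate argument that the rest of the torus is negligible.

We use instead the inequality
$$|F(t)|\le e^{-q(x)},\qquad x=(\sin t_1,\dots,\sin t_n),$$
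which holds on the whole torus. On the fixed box $[-\pi/3,\pi/3]^n$, the substitution $t\mapsto x$ has Jacobian at most $e^{|x|^2}$. This factor is harmless, since $q$ has order $n|x|^2$. The integrand is now dominated, so variance estimates suffice to evaluate the integral. A term discarded in deriving the inequality takes care of the remainder of the torus.

Section 2 contains an example and discusses earlier work. Section 3 gives the integral, the inequality above and the plan of the argument, which is carried out in Sections 4–9.

## 2. An example and related work

Nothing in this section is used in the proof.

**(2.1) Regular graphs.** If every degree equals $d$, then $\zeta_\alpha=d/(n-1)$ by symmetry, and all $v_\alpha$ have a common value $v$. A direct computation gives
$$\det Q=2v^n(n-1)(n-2)^{n-1},\qquad \mu=\frac{2(1-4v)}{3v}+o(1),\qquad \nu=\frac{1-6v}{4v}+o(1).$$
Thus (1.4.1) becomes
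$$|G(D)|\sim\sqrt2\,e^{H(z)}(2\pi vn)^{-n/2}\exp\Bigl\{\frac{10v-1}{12v}\Bigr\},$$
which is the formula of McKay and Wormald [MW90].

**(2.2) Earlier proofs.** The Fourier approach is due to McKay and Wormald [MW90], who treated nearly regular sequences. Liebenau and Wormald [LW24] later reached such sequences at intermediate densities by a different method.

The proof for tame sequences in [BH13] has four main parts:

- entrywise estimates of $Q^{-1}$;
- a central limit theorem for $f$, obtained by comparing all moments through Wick's formula;
- a reverse Hölder inequality for $h$;
- a localization in several stages, ending with a concentration theorem for log-concave measures.

Isaev and McKay [IM18] replaced the analysis near the origin by their theory of complex martingales. They obtained the error $O(n^{-1/2+\epsilon})$ and allowed some forced and forbidden edges, relying on [BH13] for the localization. In [IM25] they used a tail bound for cumulant series [Is25] to count factors of dense graphs to any polynomial precision. That result is more general and more precise than Theorem 1.4, so the contribution of the present paper is the proof and not the rate.

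**(2.3) Sources of the tools.** Lemma 3.1 comes from [BH10], and we include its short proof. Sorting the points of the torus by their large coordinates, as we do in Section 8, goes back to [MW90].

The majorant in Lemma 3.2 is the Boltzmann weight of a plane rotator model. Describing a spin by its transverse component is customary in low-temperature expansions of such models; see [BZ76]. We do not know of an earlier use of this substitution in enumeration.

Section 5 uses the characteristic function form of Stein's method [Ti80], as adapted to Gaussian polynomials in [NO08]. Bounding the resulting error by the Poincaré inequality is an idea of Chatterjee [Ch09]; see also [NPR09]. We need no theorem from these papers.

## 3. The integral and its Gaussian majorant

From now on $D$ is $\delta$-tame, so that $\delta/2\le v_\alpha\le1/4$. Let $\Pi=[-\pi,\pi]^n$, regarded as a torus, and let
$$F(t)=e^{-i\langle D,t\rangle}\prod_\alpha\bigl(1-\zeta_\alpha+\zeta_\alpha e^{it_\alpha}\bigr),\qquad\text{where } t_{\{j,k\}}=t_j+t_k .$$

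**(3.1) Lemma.** *We have*
$$|G(D)|=\frac{e^{H(z)}}{(2\pi)^n}\int_\Pi F(t)\,dt .$$

*Proof.* Form a random graph by including each pair $\alpha$ independently with probability $\zeta_\alpha$. Let $\xi$ be the indicator array of a graph in $G(D)$. The point $z+s(\xi-z)$ lies in $\mathcal P(D)$ for all small $|s|$, so the derivative of $H$ at $z$ in the direction $\xi-z$ vanishes. The logarithm of the probability of $\xi$ is therefore
$$\sum_\alpha\bigl(\xi_\alpha\ln\zeta_\alpha+(1-\xi_\alpha)\ln(1-\zeta_\alpha)\bigr)=-H(z)-\sum_\alpha(\xi_\alpha-\zeta_\alpha)\ln\frac{1-\zeta_\alpha}{\zeta_\alpha}=-H(z).$$
Hence the degree sequence $Y$ of the random graph equals $D$ with probability $e^{-H(z)}|G(D)|$. Since $F$ is the characteristic function of $Y-D$, Fourier inversion gives the claim. ∎

The next inequality drives the whole proof. Functions such as $\sin$ and $\arcsin$ act on vectors coordinatewise.

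**(3.2) Lemma.** *For $t\in\Pi$, let $m=m(t)=\frac1n\sum_j\cos t_j$. Then*
$$|F(t)|\le\exp\Bigl\{-q(\sin t)-\frac{\delta n}{4}\sum_{j=1}^n(\cos t_j-m)^2\Bigr\}.$$

*Proof.* For $\alpha=\{j,k\}$ we have
$$\bigl|1-\zeta_\alpha+\zeta_\alpha e^{it_\alpha}\bigr|^2=1-2v_\alpha(1-\cos t_\alpha)\le e^{-2v_\alpha(1-\cos t_\alpha)} \tag{3.2.1}$$
and
$$2(1-\cos t_\alpha)=(\sin t_j+\sin t_k)^2+(\cos t_j-\cos t_k)^2 .$$
Multiplying over all $\alpha$ and taking square roots, we get
$$|F(t)|\le\exp\Bigl\{-q(\sin t)-\frac12\sum_{j<k}v_{\{j,k\}}(\cos t_j-\cos t_k)^2\Bigr\}.$$
Now use $v_\alpha\ge\delta/2$ and the identity $\sum_{j<k}(\cos t_j-\cos t_k)^2=n\sum_j(\cos t_j-m)^2$. ∎

**(3.3) Plan of the proof.** Consider the disjoint sets
$$\mathcal U=\{t\in\Pi:\ \cos t_j\ge\tfrac12\text{ for all }j\},\qquad \mathcal W=\{t\in\Pi:\ \cos t_j\le-\tfrac12\text{ for all }j\}.$$
Because $\sum_j d_j$ is even, the shift $t\mapsto t+(\pi,\dots,\pi)$ preserves $F$. It exchanges $\mathcal U$ and $\mathcal W$ and changes the sign of $m$. It is therefore enough to evaluate the integral over $\mathcal U=[-\pi/3,\pi/3]^n$, which we do in Section 7, and to bound the integral outside $\mathcal U\cup\mathcal W$, which we do in Section 8.

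In both places we substitute $x_j=\sin t_j$ for $|t_j|\le\pi/3$. Then $x_j^2\le3/4$ and
$$\frac{dt_j}{dx_j}=(1-x_j^2)^{-1/2}\le e^{x_j^2}. \tag{3.3.1}$$
Indeed, the convex function $-\frac12\ln(1-y)-y$ is zero at $y=0$ and negative at $y=3/4$.

Sections 4–6 supply the Gaussian estimates needed for these two steps.

**(3.4) Notation.** Constants implied by $O$ and $\Omega$ depend only on $\delta$, and $n$ is assumed large in terms of $\delta$. We write $|x|$ for the Euclidean norm, $\partial_j$ for $\partial/\partial x_j$, and $\|P\|=(\mathbf E|P|^2)^{1/2}$ for a random variable $P$. The covariance matrix of the Gaussian measure is $\Sigma=Q^{-1}$, and we put $\sigma_{\alpha\beta}=\mathbf E\,x_\alpha x_\beta$.

## 4. Variances and correlations

All that we need to know about the Gaussian measure is collected in one statement.

**(4.1) Lemma.**

1. *The eigenvalues of $Q$ lie in $[\delta n/4,\ n/2]$. In particular, $\Xi\ge n^{-n/2}$.*
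2. *$\mathbf E\,e^{2|x|^2}=O(1)$.*
3. *A product of $p\le5$ factors, each of the form $x_j$ or $x_\alpha$, has norm $O(n^{-p/2})$.*
4. *Every real polynomial $P$ satisfies $\|P-\mathbf EP\|\le 2\delta^{-1/2}\max_j\|\partial_jP\|$.*
5. *$\sum_\beta|\sigma_{\alpha\beta}|=O(1)$ for every $\alpha$.*

**(4.2) Two standard facts.** The first is integration by parts. If a smooth function $\Psi$ and its gradient grow at most polynomially, then
$$\mathbf E\,(\Psi\,\partial_jq)=\mathbf E\,\partial_j\Psi. \tag{4.2.1}$$

The second is the Gaussian Poincaré inequality. If $\lambda$ is the least eigenvalue of $Q$ and $P$ is a real polynomial, then
$$\|P-\mathbf EP\|^2\le\lambda^{-1}\sum_j\|\partial_jP\|^2. \tag{4.2.2}$$
For $Q=I$ this follows by expanding $P$ in Hermite polynomials, or see [BLM13, Theorem 3.20]. A linear change of variables gives the general case.

**(4.3) Proof of Lemma 4.1.** The sum $\sum_\alpha x_\alpha^2=(n-2)|x|^2+(\sum_jx_j)^2$ lies between $n|x|^2/2$ and $2n|x|^2$. Together with $\delta/2\le v_\alpha\le1/4$, this gives Part 1.

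If $\lambda_1,\dots,\lambda_n$ are the eigenvalues of $Q$, then
$$\mathbf E\,e^{2|x|^2}=\prod_j\Bigl(1-\frac4{\lambda_j}\Bigr)^{-1/2}\le\Bigl(1-\frac{16}{\delta n}\Bigr)^{-n/2}=O(1),$$
which is Part 2.

By Part 1, each $x_j$ and each $x_\alpha$ is a centered Gaussian variable of variance $O(1/n)$, so Hölder's inequality gives Part 3. Part 4 follows from (4.2.2) and Part 1.

For Part 5, fix $j$, choose $y\in\{-1,1\}^n$ with $y_l\Sigma_{jl}\ge0$ for all $l$, and let $w=\Sigma y$. By Part 1,
$$\sum_k|w_k|\le\sqrt n\,|w|\le\sqrt n\cdot\frac4{\delta n}\,|y|=\frac4\delta .$$
The $j$-th equation of $Qw=y$ then gives $Q_{jj}w_j\le1+1/\delta$. Since $Q_{jj}\ge\delta n/4$, we obtain
$$\sum_l|\Sigma_{jl}|=w_j=O(1/n).$$
Each index $l$ belongs to $n-1$ pairs $\beta$, so
$$\sum_\beta|\sigma_{\alpha\beta}|\le(n-1)\sum_{j\in\alpha}\sum_l|\Sigma_{jl}|=O(1).\qquad ∎$$

## 5. The cubic term

The polynomial $f$ is nearly Gaussian, in the following sense.

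**(5.1) Proposition.** *We have $\mu=O(1)$ and $\mathbf E\,e^{if}=e^{-\mu/2}+O(n^{-1/2})$.*

*Proof.* Let $\nabla_\alpha=\sum_{j\in\alpha}\sum_l\Sigma_{jl}\partial_l$, so that $\nabla_\alpha x_\beta=\sigma_{\alpha\beta}$ and $\nabla_\alpha q=x_\alpha$. By (4.2.1), $\mathbf E(x_\alpha\Psi)=\mathbf E\,\nabla_\alpha\Psi$. Using this twice, we find
$$\mathbf E(x_\alpha^3\Psi)=\mathbf E(x_\alpha^2\nabla_\alpha\Psi)+2\sigma_{\alpha\alpha}\mathbf E(x_\alpha\Psi)=\mathbf E\bigl((x_\alpha^2+2\sigma_{\alpha\alpha})\nabla_\alpha\Psi\bigr).$$
Take $\Psi=\psi(f)$, where $\psi(y)=y$ or $\psi(y)=e^{isy}$ with $s$ real. Multiplying by $a_\alpha$ and summing over $\alpha$ gives
$$\mathbf E\bigl(f\psi(f)\bigr)=\mathbf E\bigl(\Gamma\psi'(f)\bigr),\qquad \Gamma=3\sum_{\alpha,\beta}a_\alpha a_\beta\sigma_{\alpha\beta}\,(x_\alpha^2+2\sigma_{\alpha\alpha})\,x_\beta^2. \tag{5.1.1}$$

The choice $\psi(y)=y$ shows that $\mathbf E\Gamma=\mu$. We have $\sigma_{\alpha\alpha}=O(1/n)$, so Parts 3 and 5 of Lemma 4.1 give $\mu=O(n^2\cdot n^{-2})=O(1)$.

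Only the terms with $j\in\alpha$ or $j\in\beta$ contribute to $\partial_j\Gamma$. By Part 5, the numbers $|\sigma_{\alpha\beta}|$ in these terms add up to $O(n)$. By Part 3, the derivative of $(x_\alpha^2+2\sigma_{\alpha\alpha})x_\beta^2$ has norm $O(n^{-3/2})$. Thus $\|\partial_j\Gamma\|=O(n^{-1/2})$, and Part 4 yields
$$\|\Gamma-\mu\|=O(n^{-1/2}).$$

Finally, let $\varphi(s)=\mathbf E\,e^{isf}$. By (5.1.1), $\varphi'(s)=-s\,\mathbf E(\Gamma e^{isf})$, and hence
$$|\varphi'(s)+s\mu\varphi(s)|\le\|\Gamma-\mu\|\qquad\text{for }0\le s\le1.$$
Therefore
$$\bigl|\varphi(1)-e^{-\mu/2}\bigr|=\Bigl|\int_0^1e^{\mu(s^2-1)/2}\bigl(\varphi'(s)+s\mu\varphi(s)\bigr)\,ds\Bigr|\le\|\Gamma-\mu\|.\qquad ∎$$

## 6. The quartic term

The substitution $x=\sin t$ will add to $h$ the polynomial
$$g(x)=\frac12\sum_jx_j^2-\frac16\sum_{\{j,k\}}v_{\{j,k\}}(x_j+x_k)(x_j^3+x_k^3)=\sum_j\Bigl(\frac12x_j^2-\frac16x_j^3\,\partial_jq\Bigr).$$
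It does not affect the answer, because its mean is exactly zero.

**(6.1) Proposition.** *We have $\nu=O(1)$ and $\|h+g-\nu\|=O(n^{-1/2})$.*

*Proof.* Part 3 of Lemma 4.1 gives $\nu=O(n^2\cdot n^{-2})=O(1)$. By (4.2.1), $\mathbf E(x_j^3\,\partial_jq)=3\,\mathbf E x_j^2$, so $\mathbf Eg=0$.

The derivative $\partial_j(h+g)$ equals $x_j$ plus a sum of $O(n)$ cubic monomials with bounded coefficients. Its norm is $O(n^{-1/2})$ by Part 3, and Part 4 completes the proof. ∎

## 7. The integral near the origin

We can now evaluate the main contribution.

**(7.1) Proposition.** *We have*
$$\int_{\mathcal U}F(t)\,dt=\Xi\,\Bigl(e^{-\mu/2+\nu}+O(n^{-1/2})\Bigr).$$

*Proof.* The map $x=\sin t$ takes $\mathcal U$ bijectively onto $\mathcal B=[-\sqrt3/2,\sqrt3/2]^n$. Define
$$\Phi(x)=F(\arcsin x)\,e^{q(x)}\prod_j(1-x_j^2)^{-1/2}\quad\text{for }x\in\mathcal B,$$
and let $\Phi=0$ elsewhere. The change of variables, Lemma 3.2 and (3.3.1) give
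$$\int_{\mathcal U}F(t)\,dt=\Xi\;\mathbf E\Phi\qquad\text{and}\qquad|\Phi(x)|\le e^{|x|^2}. \tag{7.1.1}$$

Next we expand $\Phi$. On $\mathcal U$ we have $|t_\alpha|\le2\pi/3$, so $|1-\zeta_\alpha+\zeta_\alpha e^{it_\alpha}|\ge1/2$ by the equality in (3.2.1). The continuous logarithm that vanishes at $t_\alpha=0$ thus has a uniformly bounded fifth derivative, and
$$\ln\bigl(1-\zeta_\alpha+\zeta_\alpha e^{it_\alpha}\bigr)=i\zeta_\alpha t_\alpha-\tfrac12v_\alpha t_\alpha^2+ia_\alpha t_\alpha^3+b_\alpha t_\alpha^4+O(|t_\alpha|^5).$$
The linear terms add up to $i\langle D,t\rangle$ and cancel the first factor of $F$. In the other terms we substitute $t_j=x_j+x_j^3/6+O(|x_j|^5)$. For $\alpha=\{j,k\}$, up to errors $O(|x_j|^5+|x_k|^5)$, this replaces
$$t_\alpha^2\ \text{ by }\ x_\alpha^2+\tfrac13x_\alpha(x_j^3+x_k^3),\qquad t_\alpha^3\ \text{ by }\ x_\alpha^3,\qquad t_\alpha^4\ \text{ by }\ x_\alpha^4 .$$
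Also $-\frac12\ln(1-x_j^2)=\frac12x_j^2+O(x_j^4)$. Collecting terms, we obtain on $\mathcal B$
$$\Phi=e^{if+h+g+r},\qquad\text{where}\quad r=O\Bigl(\sum_j\bigl(n|x_j|^5+x_j^4\bigr)\Bigr).$$
Put $r=0$ outside $\mathcal B$. Part 3 of Lemma 4.1 and Markov's inequality give
$$\|r\|=O(n^{-1/2}),\qquad \mathbf P(x\notin\mathcal B)\le\frac{16}9\sum_j\mathbf Ex_j^4=O(1/n).$$

For complex $A$ and $B$, integration along the segment joining them shows that $|e^A-e^B|\le|A-B|\,(|e^A|+|e^B|)$. By (7.1.1), on $\mathcal B$ we therefore have
$$\bigl|\Phi-e^{if+\nu}\bigr|\le|h+g-\nu+r|\,\bigl(e^{|x|^2}+e^\nu\bigr).$$
The Cauchy–Schwarz inequality, Proposition 6.1 and Part 2 of Lemma 4.1 now yield
$$\mathbf E\bigl|\Phi-e^{if+\nu}\bigr|\le\bigl(\|h+g-\nu\|+\|r\|\bigr)\bigl(\|e^{|x|^2}\|+e^\nu\bigr)+e^\nu\,\mathbf P(x\notin\mathcal B)=O(n^{-1/2}).$$
Thus $\mathbf E\Phi=e^\nu\,\mathbf Ee^{if}+O(n^{-1/2})$, and Proposition 5.1 finishes the proof. ∎

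## 8. The integral over the rest of the torus

Here we use the second term in the exponent of Lemma 3.2.

**(8.1) Proposition.** *We have*
$$\int_{\Pi\setminus(\mathcal U\cup\mathcal W)}|F(t)|\,dt\le e^{-\Omega(n)}\,\Xi .$$

*Proof.* Since $q(x)\ge\delta n|x|^2/8$, Lemma 3.2 gives
$$|F(t)|\le\exp\Bigl\{-\frac{\delta n}8\sum_j\bigl(\sin^2t_j+(\cos t_j-m)^2\bigr)\Bigr\}=\exp\Bigl\{-\frac{\delta n^2}8(1-m^2)\Bigr\}.$$
The region $|m|\le3/4$ therefore contributes at most $(2\pi)^ne^{-\Omega(n^2)}$. This is at most $e^{-\Omega(n^2)}\Xi$, because $\Xi\ge n^{-n/2}$. By the symmetry in Section 3.3, it remains to treat the points $t\notin\mathcal U$ with $m>3/4$.

For such a point the set $S(t)=\{j:\cos t_j<1/2\}$ is non-empty, and Lemma 3.2 gives
$$|F(t)|\le e^{-q(\sin t)}\,e^{-\delta n|S(t)|/64}. \tag{8.1.1}$$

Let $\widetilde\Xi=\int_{\mathbb R^n}e^{-q(x)+|x|^2}dx$, which is $O(\Xi)$ by Part 2 of Lemma 4.1. The Gaussian density $\widetilde\Xi^{-1}e^{-q(x)+|x|^2}$ has covariance matrix $(Q-2I)^{-1}$. The eigenvalues of this matrix are at least $1/n$, and hence so are those of its principal submatrices. Consequently, the marginal density of any $s$ coordinates is everywhere at most $n^{s/2}$.

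Now fix a set $S$ of size $s\ge1$, and fix the angles $t_j$ for $j\in S$. Write $x=\sin t$ and integrate over $|t_j|\le\pi/3$ for $j\notin S$. By (3.3.1) and the bound on marginal densities,
$$\int e^{-q(\sin t)}\prod_{j\notin S}dt_j\le\int_{\mathbb R^{n-s}}e^{-q(x)+|x|^2}\prod_{j\notin S}dx_j\le n^{s/2}\,\widetilde\Xi .$$
Integrating over the angles indexed by $S$ costs a factor of at most $(2\pi)^s$. Summing (8.1.1) over all non-empty $S$, we bound the remaining integral by
$$\widetilde\Xi\sum_{s=1}^n\binom ns\bigl(2\pi\sqrt n\,e^{-\delta n/64}\bigr)^s=\widetilde\Xi\,\Bigl(\bigl(1+2\pi\sqrt n\,e^{-\delta n/64}\bigr)^n-1\Bigr)\le e^{-\Omega(n)}\,\Xi.\qquad ∎$$

## 9. Proof of Theorem 1.4

The integrals of $F$ over $\mathcal U$ and $\mathcal W$ are equal by Section 3.3. Hence Lemma 3.1 and Propositions 7.1 and 8.1 give
$$|G(D)|=\frac{2e^{H(z)}\,\Xi}{(2\pi)^n}\Bigl(e^{-\mu/2+\nu}+O(n^{-1/2})\Bigr).$$
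By Propositions 5.1 and 6.1, $\mu$ and $\nu$ are $O(1)$, so the additive error is also a relative error $O(n^{-1/2})$. Substituting $\Xi=(2\pi)^{n/2}/\sqrt{\det Q}$ gives (1.4.1).

For the last assertion, choose $\gamma\ge2$ with $2^\gamma\ge n_0$ and $2^{\gamma/2}\ge4C$. If $0<\epsilon\le1/2$ and $n\ge(1/\epsilon)^\gamma$, then $n\ge n_0$ and
$$|\eta|\le C\epsilon^{\gamma/2}\le C\,2^{1-\gamma/2}\,\epsilon\le\epsilon/2 .$$
Both $1+\eta$ and its reciprocal are then within $\epsilon$ of $1$. ∎
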